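\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,titlesec,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Lin}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Rf}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bm}{\mathbf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ps}[2]{\langle#1,#2\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}[.]

\title{Sharp tunneling asymptotics for Hartree molecules at dissociation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Hartree model with Coulomb interactions in dimension two or three, when the nuclei are far apart. For the neutral diatomic molecule, we find the exact asymptotics of the gap between the first two eigenvalues of the mean-field hamiltonian, and the optimal convergence rates for the eigenvalues, the eigenfunctions and the energy. We then treat any number of nuclei, with charges that may differ, provided that each of them retains some electronic charge. The exponentially small gaps are then asymptotic to the eigenvalues of an explicit graph Laplacian.
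\end{abstract}

\tableofcontents

\section{Introduction and statement of the main theorems}

\subsection{Diatomic Hartree model}
Let $d\in\{2,3\}$. We write $\K f=f*|\cdot|^{-1}$ and $D(f,g)=\frac12\int_{\R^d}f\,\K g$. Two nuclei of unit charge are placed at $\pm\bx_L$, where $\bx_L=\frac L2e_1$, and create the potential $V_L=-|\cdot-\bx_L|^{-1}-|\cdot+\bx_L|^{-1}$. The Hartree functional and the energy per electron are
\begin{equation}\label{eq:EL}
\E_L(v)=\int_{\R^d}\big(|\nabla v|^2+V_Lv^2\big)+D(v^2,v^2)+\frac1L,\qquad
E_L=\frac12\inf_{\norm v_{L^2}^2=2}\E_L(v).
\end{equation}
The positive minimizer $u_L^+$ is the ground state of the mean-field hamiltonian $h_L=-\Delta+V_L+\K(u_L^+)^2$, with eigenvalue $\mu_L^+$. For large $L$, the next eigenvalue $\mu_L^-$ is simple. Its eigenfunction $u_L^-$ is odd under the reflection $\Rf$ in the hyperplane $\{x_1=0\}$. We normalize it by $\norm{u_L^-}_{L^2}^2=2$ and by requiring a positive overlap with the atom at $\bx_L$.

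\subsection{Monoatomic Hartree model}
For one nucleus of charge $Z>0$, the functional is
\[
\E(v)=\int_{\R^d}\Big(|\nabla v|^2-\frac Z{|x|}v^2\Big)+D(v^2,v^2).
\]
We call \emph{atomic state} a positive solution $u\in H^1(\R^d)$ of
\begin{equation}\label{eq:atom}
hu=\mu u,\qquad h=-\Delta+W,\qquad W=-Z|\cdot|^{-1}+\K u^2,\qquad \mu=-\kappa^2<0,
\end{equation}
where $\kappa>0$. Its net charge is $q=Z-\norm u_{L^2}^2$. By Lemma~\ref{lem:atom} below, there is $A>0$ such that
\begin{equation}\label{eq:A}
u(x)\sim A\,|x|^{\frac q{2\kappa}-\frac{d-1}2}e^{-\kappa|x|}\qquad\text{as }|x|\to\infty,
\end{equation}
and the linearized operator $\Lin w=(h-\mu)w+2u\K(uw)$ is positive and invertible. We set
\[
\zeta=\Lin^{-1}u,\qquad s=2\ps u\zeta>0.
\]
The number $s$ is the derivative of the mass $\norm u_{L^2}^2$ with respect to $\mu$.

For $Z=1$, the problem $I=\inf\{\E(v):\norm v_{L^2}=1\}$ has a positive minimizer, which is an atomic state with $q=0$; see \cite{BBL,Lieb} and \cite[Section~1.2]{Caz}. In Theorem~\ref{th:dia}, $u$ is this minimizer and $u_1=u(\cdot-\bx_L)$, $u_2=u(\cdot+\bx_L)$. When $d=2$ we also use
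\[
m_1=\int_{\R^2}|x|^2u^2,\qquad \eta=\frac{3m_1}4\,\Lin^{-1}(x_1u)\ne0.
\]

\subsection{Main result}
Cazalis \cite[Theorem~1]{Caz} proved that
\begin{equation}\label{eq:old}
C^{-1}L^{-d}e^{-\kappa L}\le\mu_L^--\mu_L^+\le Ce^{-\kappa L}.
\end{equation}
He also showed that $\mu_L^\pm-\mu$ and $u_L^\pm-(u_1\pm u_2)$ are $O(L^{-3+\epsilon})$ if $d=2$, and smaller than any power of $1/L$ if $d=3$. Our first theorem gives the sharp form of each of these estimates. We denote by $K_0$ the modified Bessel function of the second kind.

\begin{theo}[Neutral diatomic molecule]\label{th:dia}
If $d=3$, then as $L\to\infty$
\begin{gather}
\boxed{\mu_L^--\mu_L^+=8\pi A^2\,\frac{e^{-\kappa L}}L+O(e^{-2\kappa L}),}\label{eq:gap3}\\
\mu_L^\pm=\mu-\frac{2\pi A^2}{\kappa s}\,e^{-\kappa L}\big(1+O(L^{-1/3})\big),\label{eq:mu3}\\
C^{-1}e^{-\kappa L}\le\norm{u_L^\pm-(u_1\pm u_2)}_{H^2(\R^3)}\le Ce^{-\kappa L},\label{eq:u3}\\
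E_L=I-4\pi A^2\,\frac{e^{-\kappa L}}L+O(e^{-2\kappa L}).\label{eq:E3}
\end{gather}
If $d=2$, then for every $\alpha>0$
\begin{gather}
\boxed{\mu_L^--\mu_L^+=8\kappa A^2K_0(\kappa L)\Big(1+\frac{m_1}{4\kappa L^2}+O(L^{-3})\Big),}\label{eq:gap2}\\
\mu_L^\pm=\mu+\frac{m_1}{4L^3}+O(L^{-5}),\label{eq:mu2}\\
\big\lVert u_L^\pm-(1\pm\Rf)\big[(u+L^{-4}\eta)(\cdot-\bx_L)\big]\big\rVert_{H^{2-\alpha}(\R^2)}=O(L^{-5}),\label{eq:u2}\\
E_L=I+\frac{9m_1^2}{32L^5}+O(L^{-7}).\label{eq:E2}
\end{gather}
\end{theo}

In both dimensions, therefore,
\[
\mu_L^--\mu_L^+\sim4\kappa A^2\Big(\frac{2\pi}{\kappa L}\Big)^{\frac{d-1}2}e^{-\kappa L}.
\]
Neither bound in \eqref{eq:old} is attained. In particular, the suggestion in \cite{Caz} that the factor $L^{-d}$ could be removed is false, whereas the exponential rates expected there for $d=3$ do hold. By \eqref{eq:mu3}, both eigenvalues lie below $\mu$ when $d=3$, at a distance of order $L$ times the gap. This is a nonlinear effect: the overlap $u_1u_2$ draws charge away from the atoms. The coefficient in \eqref{eq:E2} is half of the one stated in \cite[Theorem~1]{Caz}, which is correct for the total energy $2E_L$.

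\subsection{General molecules}
Symmetry and neutrality are not needed to compute the leading order of the gap. Fix $M\ge2$ distinct points $\by_j\in\R^d$, charges $Z_j>0$ and a mass $N>0$. Put $\bx_j=L\by_j$ and $\rho_{jk}=|\by_j-\by_k|$. We now let $V_L=-\sum_jZ_j|\cdot-\bx_j|^{-1}$, replace $1/L$ in \eqref{eq:EL} by $\sum_{j<k}Z_jZ_k/(L\rho_{jk})$, and minimize $\E_L$ under the constraint $\norm v_{L^2}^2=N$. We make one assumption.
\begin{itemize}
\item[(H)] There are atomic states for the charges $Z_1,\dots,Z_M$, with a common multiplier $\mu=-\kappa^2$, whose masses $N_1,\dots,N_M$ add up to $N$.
\end{itemize}
This says that every nucleus keeps some charge once the chemical potentials have equalized. For identical nuclei, it only asks that an atom of mass $N/M$ be bound with a negative multiplier. Since $\Lin$ is invertible and $s>0$, (H) is stable under small changes of $N$ and of the $Z_j$.

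Let $q_j,A_j,s_j$ be the constants of the $j$th atom, and
\[
P_j=\sum_{k\ne j}\frac{q_k}{\rho_{jk}},\qquad\beta=-\frac{\sum_js_jP_j}{\sum_js_j}.
\]
We call $\{j,k\}$ an \emph{edge} if the closed ball with diameter $[\by_j,\by_k]$ contains no other $\by_i$. This defines the Gabriel graph \cite{GS}, which is connected. To an edge of length $\ell=L\rho_{jk}$ we assign the weight
\begin{equation}\label{eq:cjk}
c_{jk}=2\kappa A_jA_k\Big(\frac{2\pi}{\kappa\ell}\Big)^{\frac{d-1}2}\ell^{\frac{q_j+q_k}{2\kappa}}\,e^{-\kappa\ell+\frac{\beta\rho_{jk}}{2\kappa}}\prod_{i\ne j,k}\Big(\frac{\rho_{ij}+\rho_{ik}+\rho_{jk}}{\rho_{ij}+\rho_{ik}-\rho_{jk}}\Big)^{\frac{q_i}{2\kappa}}.
\end{equation}
Let $0=\gamma_1<\gamma_2\le\dots\le\gamma_M$ be the eigenvalues of the quadratic form
\[
Q(\mathbf f)=\sum_{\text{edges}}c_{jk}(f_j-f_k)^2,\qquad\mathbf f=(f_1,\dots,f_M)\in\R^M,
\]
with respect to $\sum_jN_jf_j^2$.

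\begin{theo}[Low-lying spectrum of a molecule]\label{th:mol}
Assume \textup{(H)}. For large $L$, there is a unique positive minimizer $\psi$. Let $\mu_L=\mu_{1,L}\le\mu_{2,L}\le\dots$ be the min-max levels of $h_L=-\Delta+V_L+\K\psi^2$. Then $\mu_L=\mu+\beta/L+O(L^{-2})$,
\begin{equation}\label{eq:main}
\boxed{\mu_{n,L}-\mu_L=(1+o(1))\,\gamma_n\qquad\text{for }2\le n\le M,}
\end{equation}
and $\mu_{M+1,L}-\mu_L\ge c$ for some $c>0$ independent of $L$.
\end{theo}

The $\gamma_n$ may be of different exponential orders, and each of them is obtained with its prefactor. For $M=2$, the gap is asymptotic to $(N_1^{-1}+N_2^{-1})c_{12}$. It is thus exponentially small even when $Z_1\neq Z_2$, because the transfer of charge brings the two wells into resonance. We do not treat molecules in which a nucleus loses all its electronic charge in the limit.

For linear operators, precise tunneling formulas are classical. We refer to Harrell \cite{Har} and Daumer \cite{Dau96} for distant wells, and to Helffer--Sj\"ostrand \cite{HS} and Simon \cite{Sim} for the semiclassical limit. If one formally inserts the data of the hydrogen atom ($d=3$, $q_j=2$, $\kappa=1$, $A_j^2=1/\pi$, $N_j=1$, $\rho_{12}=1$), then $2c_{12}=(8/e)Le^{-L}$. This is the known splitting for $\mathrm H_2^+$ in these units \cite{Her,GGHS}.

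Among nonlinear results, the closest to ours is \cite{Caz}. The leading order of the binding energy for $d=3$ goes back to Catto and Lions \cite{CL}. Daumer \cite{Dau91} studied Hartree--Fock equations in the tight-binding regime, for a class of potentials that excludes Coulomb systems. Olgiati and Rougerie \cite{OR} found the exponential rate of the gap for confining wells and bounded interactions. Cazalis \cite{Caz2} derived a tight-binding model for the periodic reduced Hartree--Fock theory, with an upper bound on the hopping coefficients. To our knowledge, the prefactor of the gap had not been determined for the Coulomb Hartree model. The equalization of chemical potentials in (H) is familiar in density functional theory \cite{PPLB}.

\subsection{Strategy of proof}
As in \cite{Caz}, we first show that $\psi$ is close to the sum of the atomic states. We then linearize the equation around this sum. The linearized operator is uniformly coercive, so any quasi-mode approximates $\psi$ with the accuracy of its residual (Proposition~\ref{prop:stab}). This gives all the convergence rates, and the gap when $d=3$.

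In the other cases, these errors are much larger than the gap. We use the maximum principle to turn them into \emph{relative} pointwise errors between the nuclei (Lemma~\ref{lem:comp}). The comparison functions carry an eikonal correction, an idea due to Holstein and Herring \cite{Hol,Her}. Their surface integral formula then gives \eqref{eq:gap2}. For Theorem~\ref{th:mol}, we combine the ground state substitution, used in \cite{Sim,OR,Caz}, with capacity estimates of the kind developed for metastable diffusions in \cite{BEGK}.

\subsection{Notations and conventions}
Functions are real-valued, $\norm\cdot$ is the $L^2$ norm, and $L$ is large. The constants $c,C>0$, and those implicit in $\lesssim$ and $O$, do not depend on $L$. We take $\alpha=0$ if $d=3$ and $0<\alpha<1$ if $d=2$, and set $\X=H^{2-\alpha}(\R^d)\subset L^\infty$ and $\Y=H^{-\alpha}(\R^d)$. The Sobolev, H\"older and Hardy inequalities give
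\[
\norm{\K(vw)}_{L^\infty}\lesssim\norm v_{H^1}\norm w_{H^1},\qquad\norm{|\cdot|^{-1}w}_\Y\lesssim\norm w_{H^1}.
\]
(For $d=2$, use that $L^p\subset\Y$ when $p<2$ is close to $2$.) Hence, for a uniformly bounded potential $V'$,
\begin{equation}\label{eq:reg}
\norm w_\X\lesssim\norm w_{H^1}+\norm{(-\Delta+V_L+V')w}_\Y,
\end{equation}
and likewise for one nucleus. Recall also that $D$ is positive definite.

We write $r_j=|x-\bx_j|$ and $r=\min_jr_j$. Let $H$ be $h-\mu$ or $h_L-\lambda$ with $\lambda\to\mu$. For $R$ large and fixed, the potential of $H$ is at least $\kappa^2/2$ on $\{r>R\}$. Testing against $(\pm w-\bar w)_+$ gives the following \emph{maximum principle} for continuous $H^1$ functions: if $|w|\le\bar w$ on $\{r\le R\}$ and $|Hw|\le H\bar w$ on $\{r>R\}$, then $|w|\le\bar w$ everywhere. Note that $He^{-cr_j}\ge\frac{\kappa^2}4e^{-cr_j}$ on $\{r>R\}$ when $0<c\le\kappa/2$.

\subsection{Organization of the paper}
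Section~\ref{sec:atom} concerns one atom. In Section~\ref{sec:quasi} we approximate the molecular ground state. Theorem~\ref{th:mol} is proved in Section~\ref{sec:mol} and Theorem~\ref{th:dia} in Section~\ref{sec:dia}.

\section{Properties of atomic states}\label{sec:atom}

An atomic state $u$ is continuous, by \eqref{eq:reg}. Being positive, it is the ground state of $h$, and $\mu$ is a simple isolated eigenvalue. If $\Pi^\perp$ denotes the orthogonal projection onto $u^\perp$, then
\begin{equation}\label{eq:gapatom}
\ps w{(h-\mu)w}\ge c\norm{\Pi^\perp w}_{H^1}^2.
\end{equation}
Expanding the quartic term gives, for every $v\in H^1$,
\begin{equation}\label{eq:convex}
\E(v)-\mu\norm v^2=\E(u)-\mu\norm u^2+\ps v{(h-\mu)v}+D(v^2-u^2,v^2-u^2).
\end{equation}
So $u$ is the only positive minimizer of $\E-\mu\norm\cdot^2$, and in particular it is radial. The maximum principle gives $u\lesssim e^{-\kappa|x|/2}$. For $d=3$, Newton's theorem then shows that $W+q/|x|$ decays exponentially. For $d=2$, the multipole expansion \cite[Appendix~A]{Caz} reads
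\begin{equation}\label{eq:multi}
W(x)=-\frac q{|x|}+\frac{m_1}{4|x|^3}+\frac{9m_2}{64|x|^5}+O(|x|^{-7}),\qquad m_n=\int_{\R^2}|x|^{2n}u^2.
\end{equation}

\begin{lemma}[Decay and non-degeneracy]\label{lem:atom}
\textup{(i)} Formula \eqref{eq:A} holds with relative error $O(1/|x|)$. The radial logarithmic derivative satisfies $u'/u=-\kappa+O(1/(1+|x|))$ on $\R^d\setminus\{0\}$.

\textup{(ii)} We have $\ps w{\Lin w}\ge c\norm w_{H^1}^2$. If $f$ is bounded and decays exponentially, then $\Lin^{-1}f$ belongs to $\X$ and decays exponentially.
\end{lemma}

\begin{proof}
(i) The function $g(t)=t^{(d-1)/2}u(t)$ is a positive decaying solution of
\[
g''=\big(\kappa^2-q/t+O(t^{-2})\big)g.
\]
The Liouville--Green approximation \cite[Chapter~6]{Olv} gives $g=At^{q/2\kappa}e^{-\kappa t}(1+O(1/t))$ and $g'/g=-\kappa+O(1/t)$. Near the origin, $u'(t)=t^{1-d}\int_0^t\tau^{d-1}(W-\mu)u\dd\tau$ is bounded, and $u(0)>0$ by Harnack's inequality.

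(ii) We have $\ps w{\Lin w}=\ps w{(h-\mu)w}+4D(uw,uw)$. Suppose that this tends to $0$ along a bounded sequence $w_n$ in $H^1$. Then $w_n=t_nu+o(1)$ in $H^1$ by \eqref{eq:gapatom}, and $t_n^2D(u^2,u^2)\to0$. Hence $w_n\to0$, which proves coercivity. Finally, $w=\Lin^{-1}f$ solves $(h-\mu)w=f-2u\K(uw)$. The right side decays exponentially, so \eqref{eq:reg} and the maximum principle apply.
\end{proof}

\section{Construction of quasi-modes}\label{sec:quasi}

In this section and the next, we assume (H). We denote by $u_j,W_j,h_j,\E_j,\Lin_j,\zeta_j,\Pi_j^\perp$ the objects attached to the $j$th atom, \emph{centered at $\bx_j$}, and set $\Phi=\sum_ju_j$.

Let $\rho_0=\min_{j\ne k}\rho_{jk}$. Fix $0<\epsilon<\rho_0/10$, smaller than the distance from any $\by_i$ to any edge of which it is not an endpoint. Let $B_j=B(\bx_j,2\epsilon L)$. We use a smooth partition of unity $\sum_{j=0}^M\chi_j^2=1$ with $\chi_j\ge0$ and $|\nabla\chi_j|\lesssim1/L$. For $j\ge1$, $\chi_j$ equals $1$ on $B(\bx_j,\epsilon L)$ and is supported in $B_j$.

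\subsection{First approximation}

\begin{prop}[Convergence to the atomic states]\label{prop:conv}
For large $L$ there is a unique positive minimizer $\psi$. It satisfies
\[
\norm{\psi-\Phi}_{H^1}\to0,\qquad\mu_L\to\mu,\qquad\psi\lesssim e^{-\kappa r/2}.
\]
Moreover, uniformly in $g\in H^1$,
\begin{equation}\label{eq:IMS}
\ps g{(h_L-\mu_L)g}\ge c\norm{\chi_0g}^2+c\sum_{j\ge1}\norm{\Pi_j^\perp\chi_jg}^2-o(1)\norm g^2.
\end{equation}
\end{prop}

\begin{proof}
By weak lower semicontinuity, $\E_L$ has a minimizer $\psi\ge0$ on $\{\norm v^2\le N\}$, and it is bounded in $H^1$ uniformly in $L$. The trial state $\sqrt N\Phi/\norm\Phi$ gives $\E_L(\psi)\le\sum_j\E_j(u_j)+o(1)$. Let $\psi_j=\chi_j\psi$. By the IMS localization formula,
\[
\E_L(\psi)\ge\sum_{j\ge1}\E_j(\psi_j)+\norm{\nabla\psi_0}^2-C/L.
\]
We apply \eqref{eq:convex} to each $\psi_j$ and use $N-\sum_{j\ge1}\norm{\psi_j}^2\ge\norm{\psi_0}^2$. This yields
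\[
\sum_{j\ge1}\Big(\ps{\psi_j}{(h_j-\mu)\psi_j}+D(\psi_j^2-u_j^2,\psi_j^2-u_j^2)\Big)+\norm{\nabla\psi_0}^2+\kappa^2\norm{\psi_0}^2\le o(1).
\]
Thus $\psi_0\to0$ in $H^1$. By \eqref{eq:gapatom}, $\psi_j=t_ju_j+o(1)$ in $H^1$ with $t_j\ge0$, and the Coulomb term forces $t_j\to1$. Hence $\psi-\Phi\to0$ in $H^1$.

The Euler--Lagrange equation is $h_L\psi=\mu_L\psi$, with $\mu_L=0$ if $\norm\psi^2<N$. Testing it against $u_1$ gives $\mu_L\to\mu<0$, so $\norm\psi^2=N$. By Harnack's inequality $\psi>0$, so $\psi$ is the ground state of $h_L$. Uniqueness follows from the analogue of \eqref{eq:convex} for $\E_L$. By \eqref{eq:reg}, $\psi$ is uniformly bounded, and the maximum principle gives its decay.

Finally, $h_L-h_j$ is $o(1)$ in $L^\infty(B_j)$, and $V_L\ge-C/L$ on the support of $\chi_0$. So \eqref{eq:IMS} follows from the IMS formula and \eqref{eq:gapatom}.
\end{proof}

\subsection{Stability}
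Let $F(v,\lambda)=(-\Delta+V_L+\K v^2-\lambda)v$. The atomic equations give
\begin{equation}\label{eq:F0}
F_0:=F(\Phi,\mu)=\sum_{j\ne k}W_ku_j+\Phi\sum_{j\ne k}\K(u_ju_k).
\end{equation}

\begin{prop}[From residuals to errors]\label{prop:stab}
Let $\delta+|\nu|\lesssim1/L$. Let $\xi=\sum_j\xi_j$, where $\norm{\xi_j}_\X\lesssim\delta$ and $|\xi_j|\lesssim\delta e^{-cr_j}$. Then
\[
\norm{\psi-\Phi-\xi}_\X+|\mu_L-\mu-\nu|\lesssim\Big\lVert F_0+\sum_j\Lin_j\xi_j-\nu\Phi\Big\rVert_\Y+\big|\norm{\Phi+\xi}^2-N\big|+\frac\delta L.
\]
\end{prop}

\begin{proof}
Let $\Lin_Lw=(-\Delta+V_L+\K\Phi^2-\mu)w+2\Phi\K(\Phi w)$. The balls $B_j$ are at mutual distance of order $L$, and $u_j(1-\chi_j)$ is exponentially small. Therefore
\[
D(\Phi w,\Phi w)=\sum_{j\ge1}D(u_j\chi_jw,u_j\chi_jw)+O(1/L)\norm w_{H^1}^2.
\]
The IMS formula and Lemma~\ref{lem:atom}(ii) now give
\[
\ps w{\Lin_Lw}\ge\sum_{j\ge1}\ps{\chi_jw}{\Lin_j\chi_jw}+\ps{\chi_0w}{(-\Delta+\kappa^2)\chi_0w}-\frac CL\norm w_{H^1}^2\ge c\norm w_{H^1}^2.
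\]
So $\Lin_L^{-1}:H^{-1}\to H^1$ is uniformly bounded. By the Cauchy--Schwarz inequality,
\[
\ps\Phi{\Lin_L^{-1}\Phi}\ge\norm\Phi^4/\ps\Phi{\Lin_L\Phi}\ge c.
\]

Put $v=\Phi+\xi$, $\lambda=\mu+\nu$, $w=\psi-v$, $\nu'=\mu_L-\lambda$ and $\mathsf e=\norm w_{H^1}+|\nu'|$. We have
\[
-F(v,\lambda)=F(\psi,\mu_L)-F(v,\lambda)=(h_L-\mu_L)w+v\K((\psi+v)w)-\nu'v
\]
and $\ps{\psi+v}w=N-\norm v^2$. By Proposition~\ref{prop:conv}, these identities take the form
\begin{equation}\label{eq:lin}
\Lin_Lw-\nu'\Phi=-F(v,\lambda)+g,\qquad2\ps\Phi w=N-\norm v^2+o(\mathsf e),
\end{equation}
where $\norm g=o(\mathsf e)$. We solve the first equation for $w$ and insert the result into the second. This bounds $|\nu'|$ and then $\norm w_{H^1}$, and gives
\[
\mathsf e\lesssim\norm{F(v,\lambda)}_\Y+\big|N-\norm v^2\big|+o(\mathsf e).
\]
The last term is absorbed. By \eqref{eq:reg} and \eqref{eq:lin}, $\norm w_\X$ obeys the same bound.

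It remains to expand $F(v,\lambda)$. In $\Y$, we have $F(v,\lambda)=F_0+\Lin_L\xi-\nu\Phi+O(\delta^2+\delta|\nu|)$. For $k\ne j$, the terms $W_k\xi_j$ and $u_k\K(u_j\xi_j)$ are $O(\delta/L)$ in $\Y$. The other terms of $(\Lin_L-\Lin_j)\xi_j$ contain a product $u_k\xi_j$ or $u_iu_k$ with distinct indices, and are $O(\delta e^{-cL})$. Hence $\Lin_L\xi=\sum_j\Lin_j\xi_j+O(\delta/L)$.
\end{proof}

For $k\ne j$ and $r_j\le\epsilon L$, we have $W_k=-q_k/(L\rho_{jk})+O((1+r_j)L^{-2})$. Hence $F_0=-L^{-1}\sum_jP_ju_j+O(L^{-2})$ in $\Y$. We apply Proposition~\ref{prop:stab} with
\[
\nu=\beta/L,\qquad\xi_j=L^{-1}(\beta+P_j)\zeta_j.
\]
The residual is $O(L^{-2})$. So is the defect of mass, because $\sum_js_j(\beta+P_j)=0$. We obtain
\begin{equation}\label{eq:first}
\norm{\psi-\Phi}_\X\lesssim1/L,\qquad\mu_L=\mu+\beta/L+O(L^{-2}).
\end{equation}
Write
\[
h_L=-\Delta+\sum_jW_j+\Theta_L,\qquad\Theta_L=\K\Big(\psi^2-\sum_ju_j^2\Big).
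\]
By \eqref{eq:first} and the decay of $\psi$, we have $|\psi^2-\sum_ju_j^2|\lesssim L^{-1}e^{-cr}$. Therefore
\begin{equation}\label{eq:Theta}
|\Theta_L|\lesssim\frac1{L(1+r)}.
\end{equation}

\subsection{Pointwise approximation}
For a large constant $b$, we define
\[
\bar u_j=u_je^{br_j/L},\qquad\bar u=\sum_j\bar u_j,\qquad\omega_j=\frac1L+\frac1{(1+r_j)^2}.
\]

\begin{lemma}[Comparison lemma]\label{lem:comp}
Fix $b$ large enough, and let $|\lambda-\mu_L|\le1/L$. Let $w\in H^1$ be continuous, with $\norm w_{L^\infty}\le\delta$ and $|(h_L-\lambda)w|\le\delta\sum_j\omega_j\bar u_j$ on $\{r\ge1\}$. Then $|w|\lesssim\delta\bar u$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $g(t)=b\,(t/L-1/(1+t))$ and $w_j=u_je^{g(r_j)}$. Then $w_j$ is comparable to $\bar u_j$, $g'(r_j)=b\omega_j$ and $g''\le0$. By Lemma~\ref{lem:atom}(i), for $r_j\ge R$ with $R=R(b)$ large,
\[
(h_j-\mu)w_j=\Big(-2g'\frac{u_j'}{u_j}-g''-\frac{d-1}{r_j}g'-g'^2\Big)w_j\ge\kappa b\,\omega_jw_j.
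\]
Consider the potential $(h_L-\lambda)-(h_j-\mu)$. Outside the balls $B(\bx_k,\epsilon L)$, $k\ne j$, it is bounded by $C_0/L$ because of \eqref{eq:first} and \eqref{eq:Theta}, and $C_0$ does not depend on $b$. On $B(\bx_k,\epsilon L)\cap\{r\ge1\}$ it is bounded, and there $w_j\le e^{-cL}w_k$. If $\kappa b\ge C_0+2$, it follows that
\[
(h_L-\lambda)\sum_jw_j\ge\sum_j\omega_jw_j\qquad\text{on }\{r\ge R\}.
\]
Since $\sum_jw_j\ge c$ on $\{r\le R\}$, the maximum principle applies with $\bar w=C\delta\sum_jw_j$.
\end{proof}

The other atoms create a weak field, which acts over a distance of order $L$. The next lemma describes its effect on $u_j$.

\begin{lemma}[Eikonal correction]\label{lem:eik}
Let $U$ be smooth, with $|\nabla^nU(y)|\lesssim(1+|y|)^{-n}$ for $n\le2$. For $0<\tau\le1$, set
\[
\sigma(y)=\frac{|y-\by_j|}{2\kappa}\int_0^1U\big(\by_j+t(y-\by_j)\big)\dd t,\qquad\phi_j(x)=u_j(x)e^{\tau\sigma(x/L)}.
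\]
Then $\sigma$ is Lipschitz, $\norm{\phi_j-u_j}_{L^\infty}\lesssim\tau/L$, and for $r_j\ge1$
\[
(h_j-\mu)\phi_j=\frac\tau L\Big(U(x/L)+O\Big(\frac{|U(\by_j)|}{r_j}+\frac1L\Big)\Big)\phi_j.
\]
\end{lemma}

\begin{proof}
Let $\varrho=|y-\by_j|$ and write $\sigma=\varrho g/(2\kappa)$. Then $|\nabla^ng|\lesssim(1+\varrho)^{-n}$ for $n\le2$, and $|g|+|U|\lesssim|U(\by_j)|+\varrho$. Thus $\nabla\sigma$ is bounded and $|\Delta\sigma|\lesssim|U(\by_j)|/\varrho+1$. Since $\sigma(\by_j)=0$, the bound on $\phi_j-u_j$ follows from the decay of $u_j$. Finally, $2\kappa\partial_\varrho\sigma=U$ and
\[
\frac{(h_j-\mu)\phi_j}{\phi_j}=-\frac{2\tau}L\frac{u_j'}{u_j}\partial_\varrho\sigma-\frac\tau{L^2}\Delta\sigma-\frac{\tau^2}{L^2}|\nabla\sigma|^2.
\]
We conclude by Lemma~\ref{lem:atom}(i), with $\varrho=r_j/L$.
\end{proof}

We always take $b$ larger than the Lipschitz constant of $\sigma$, so that $\phi_j\le\bar u_j$. Let $U_j$ be a smooth function equal to
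\[
\beta+\sum_{k\ne j}\frac{q_k}{|y-\by_k|}
\]
outside the balls $B(\by_k,\epsilon)$, $k\ne j$. Let $\sigma_j$ and $\phi_j$ be given by Lemma~\ref{lem:eik} with $U=U_j$ and $\tau=1$, and put $\phi=\sum_j\phi_j$.

\begin{prop}[Relative error]\label{prop:point}
For every $C_1>0$, we have $\psi=(1+O(L^{-1/2}))\phi$ uniformly on $\{|x|\le C_1L\}$.
\end{prop}

\begin{proof}
Let $r\ge1$. Outside the balls $B(\bx_k,\epsilon L)$, $k\ne j$, estimates \eqref{eq:first} and \eqref{eq:Theta} give
\[
h_L-\mu_L=h_j-\mu-\frac1LU_j(x/L)+O\Big(\frac1{Lr_j}+\frac1{L^2}\Big).
\]
There, Lemma~\ref{lem:eik} shows that
\[
|(h_L-\mu_L)\phi_j|\lesssim\Big(\frac1{Lr_j}+\frac1{L^2}\Big)\phi_j\lesssim L^{-1/2}\omega_j\bar u_j.
\]
On $B(\bx_k,\epsilon L)$, we have $|(h_L-\mu_L)\phi_j|\lesssim\phi_j\le e^{-cL}u_k$. Moreover $\norm{\psi-\phi}_{L^\infty}\lesssim1/L$. Lemma~\ref{lem:comp} gives $|\psi-\phi|\lesssim L^{-1/2}\bar u$, and $\bar u\lesssim\phi$ on $\{|x|\le C_1L\}$.
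\end{proof}

\section{The low-lying spectrum}\label{sec:mol}

We now prove Theorem~\ref{th:mol}. The expansion of $\mu_L$ is \eqref{eq:first}. The bound on $\mu_{M+1,L}$ follows from \eqref{eq:IMS}, applied to functions orthogonal to all the $\chi_ju_j$. To prove \eqref{eq:main}, we use the ground state substitution formula
\begin{equation}\label{eq:gs}
\ps{\psi f}{(h_L-\mu_L)\psi f}=\int_{\R^d}\psi^2|\nabla f|^2=:\mathcal D(f),\qquad\psi f\in H^1,
\end{equation}
and compare $\mathcal D$ with $Q$.

\subsection{The ground state between two nuclei}
We need two facts about the graph. First, if $\{j,k\}$ is not an edge, then some $i$ satisfies $\rho_{ij},\rho_{ik}<\rho_{jk}$. By induction on the length, $j$ and $k$ are joined by a path of edges that are all shorter than $\rho_{jk}$.

Second, let $\{j,k\}$ be an edge with midpoint $\bm$, and let $y\in[\by_j,\bm]$. The ball $\overline B(y,|y-\by_j|)$ lies in the ball with diameter $[\by_j,\by_k]$. So $\by_j$ is the only nucleus nearest to $y$, except when $y=\bm$, where the nearest nuclei are exactly $\by_j$ and $\by_k$. In particular, two edges can meet only at a common endpoint.

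For any pair $\{j,k\}$, let $\ell=L\rho_{jk}$ and $\mathbf n=(\by_k-\by_j)/\rho_{jk}$. We use the coordinates $x=L\bm+t\mathbf n+z$ with $z\perp\mathbf n$, in which
\[
r_j^2=(\ell/2+t)^2+|z|^2,\qquad r_k^2=(\ell/2-t)^2+|z|^2.
\]
Let $\Lambda_{jk}=\{|t|\le L^{1/8},\ |z|\le L^{5/8}\}$. In this box, $r_j=\ell/2+t+|z|^2/\ell+o(1)$, and similarly for $r_k$.

Assume now that $\{j,k\}$ is an edge. Put $a_j=\phi_j(L\bm)$ and $a_k=\phi_k(L\bm)$. By Lemma~\ref{lem:atom}(i) and Proposition~\ref{prop:point}, we have uniformly in $\Lambda_{jk}$
\begin{equation}\label{eq:box}
\begin{gathered}
\phi_j\sim a_je^{-\kappa t-\kappa|z|^2/\ell},\qquad\phi_k\sim a_ke^{\kappa t-\kappa|z|^2/\ell},\\
\psi\sim\phi\sim\phi_j+\phi_k,\qquad\nabla\log(\phi_j/\phi_k)=-2\kappa\mathbf n+o(1).
\end{gathered}
\end{equation}
Define $p(z)=2\kappa a_ja_ke^{-2\kappa|z|^2/\ell}$. Since $|\log(a_j/a_k)|\lesssim\log L$ and
\[
\int_\R\frac{\mathrm dt}{(a_je^{-\kappa t}+a_ke^{\kappa t})^2}=\frac1{2\kappa a_ja_k},
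\]
we obtain, uniformly for $|z|\le L^{5/8}$,
\begin{equation}\label{eq:res}
\int_{|t|\le L^{1/8}}\psi^{-2}\dd t\sim\frac1{p(z)}.
\end{equation}

Next, integrating $U_j$ and $U_k$ over the two halves of the edge gives
\[
2\kappa\big(\sigma_j(\bm)+\sigma_k(\bm)\big)=\beta\rho_{jk}+(q_j+q_k)\log2+\sum_{i\ne j,k}q_i\log\frac{\rho_{ij}+\rho_{ik}+\rho_{jk}}{\rho_{ij}+\rho_{ik}-\rho_{jk}}.
\]
Here the last logarithm is the integral of $|y-\by_i|^{-1}$ along $[\by_j,\by_k]$. Together with \eqref{eq:A} and \eqref{eq:cjk}, this yields
\begin{equation}\label{eq:cond}
\int_{|z|\le L^{5/8}}p(z)\dd z\sim2\kappa a_ja_k\Big(\frac{\pi\ell}{2\kappa}\Big)^{\frac{d-1}2}\sim c_{jk}.
\end{equation}

\subsection{Upper bound}
Let $\theta_j=\phi_j/\phi$. Given $\mathbf f\in\R^M$, set $f=\sum_jf_j\theta_j$. On $B(\bx_k,\epsilon L)$ we have $\theta_j=\delta_{jk}+o(1)$. Hence $\psi\theta_j-u_j\to0$ in $L^2$, and
\[
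\norm{\psi f}^2=(1+o(1))\sum_jN_jf_j^2
\]
uniformly in $\mathbf f$. A direct computation gives
\[
\psi\nabla f=\sum_{j<k}(f_j-f_k)J_{jk},\qquad J_{jk}=\psi\,\theta_j\theta_k\nabla\log(\phi_j/\phi_k).
\]

The gradients $\nabla\log\phi_j$ are bounded. By the decay of $\psi$, we can choose $C_1$ so that the region $|x|\ge C_1L$ contributes at most $e^{-2\kappa\ell}$ to $\norm{J_{jk}}^2$. For $|x|\le C_1L$, Proposition~\ref{prop:point} gives
\[
|J_{jk}|\lesssim\min(\phi_j,\phi_k)\le L^Ce^{-\kappa\max(r_j,r_k)}.
\]
Now $\max(r_j,r_k)$ is at least $\ell/2$ everywhere, and at least $\ell/2+cL^{1/8}$ outside $\Lambda_{jk}$. This has two consequences.

If $\{j,k\}$ is not an edge, then $\norm{J_{jk}}^2\le L^Ce^{-\kappa\ell}$. Using a path of shorter edges, we get $(f_j-f_k)^2\norm{J_{jk}}^2\le o(1)Q(\mathbf f)$.

If $\{j,k\}$ is an edge, the complement of $\Lambda_{jk}$ contributes $o(c_{jk})$ to $\norm{J_{jk}}^2$. Inside the box, \eqref{eq:box} gives $|J_{jk}|\sim p(z)/\psi$. By \eqref{eq:res} and \eqref{eq:cond}, we obtain $\int_{\Lambda_{jk}}|J_{jk}|^2\sim c_{jk}$.

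The boxes of distinct edges are disjoint. Hence $\mathcal D(f)\le(1+o(1))Q(\mathbf f)$, uniformly in $\mathbf f$. The min-max principle yields
\begin{equation}\label{eq:upper}
\mu_{n,L}-\mu_L\le(1+o(1))\gamma_n\le L^Ce^{-\kappa\rho_0L}\qquad\text{for }n\le M.
\end{equation}
In particular, these levels are eigenvalues.

\subsection{Lower bound}
Let $g$ lie in the span of the first $n\le M$ eigenfunctions. Let $f=g/\psi$, and let $f_j$ be the average of $f$ over $B_j$. By Proposition~\ref{prop:point}, $\psi\ge e^{-3\kappa\epsilon L}$ on $B_j$. The Poincar\'e and trace inequalities therefore give, for every hyperplane $\Sigma$,
\begin{equation}\label{eq:poinc}
\int_{B_j}(f-f_j)^2+\int_{B_j\cap\Sigma}(f-f_j)^2\lesssim L^2e^{6\kappa\epsilon L}\,\mathcal D(f).
\end{equation}
By \eqref{eq:upper} and $6\epsilon<\rho_0$, the right side is $o(1)\norm g^2$. By \eqref{eq:IMS}, the mass of $g$ outside the balls $B_j$ is also $o(1)\norm g^2$. Since $\psi$ is bounded and $\int_{B_j}\psi^2\to N_j$, we deduce
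\begin{equation}\label{eq:mass}
\sum_jN_jf_j^2=(1+o(1))\norm g^2.
\end{equation}

For each edge, let $t_0=\ell/2-\epsilon L$ and consider the tube $\mathcal T_{jk}=\{|t|\le t_0,\ |z|\le L^{5/8}\}$. The tubes are disjoint, and the two ends of $\mathcal T_{jk}$ lie in $B_j$ and $B_k$. In $\mathcal T_{jk}$,
\[
\min(r_j,r_k)\le\frac\ell2-|t|+\frac{|z|^2}{\ell-2|t|}\le\frac\ell2-\frac{|t|}2+\frac{|z|^2}\ell.
\]
So $\psi^{-2}\le L^Ce^{-\kappa|t|}/p(z)$ there, and \eqref{eq:res} remains true when the integral is taken over $|t|\le t_0$. The Cauchy--Schwarz inequality along each line $z=\text{const}$ now gives
\[
\int_{|z|\le L^{5/8}}p(z)\,\big|f(t_0,z)-f(-t_0,z)\big|^2\dd z\le(1+o(1))\int_{\mathcal T_{jk}}\psi^2|\nabla f|^2.
\]
We have $p\le L^Ce^{-\kappa\rho_0L}$. By \eqref{eq:poinc}, the differences $f(-t_0,\cdot)-f_j$ and $f(t_0,\cdot)-f_k$ thus have squared norm $o(1)\mathcal D(f)$ in $L^2(p\dd z)$. Summing over the edges and using \eqref{eq:cond}, we find
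\[
Q(\mathbf f)\le(1+o(1))\,\mathcal D(f)\le(1+o(1))(\mu_{n,L}-\mu_L)\norm g^2.
\]
By \eqref{eq:mass}, the linear map $g\mapsto\mathbf f$ is injective. The min-max principle gives $\gamma_n\le(1+o(1))(\mu_{n,L}-\mu_L)$, which completes the proof of Theorem~\ref{th:mol}.\qed

\section{Sharp rates for the neutral diatomic molecule}\label{sec:dia}

We return to the setting of Theorem~\ref{th:dia}. It satisfies (H) with $M=2$, $\by_1=-\by_2=e_1/2$ and $q_j=0$. We have $\psi=u_L^+$ and $\mu_L=\mu_L^+$. By Theorem~\ref{th:mol}, $\mu_L^--\mu_L^+=O(e^{-cL})$ and the rest of the spectrum lies above $\mu+c$. The odd function $u_1-u_2$ has Rayleigh quotient $\mu+o(1)$, and $\psi$ is even. So $u_L^-$ is indeed odd.

\subsection{The excited state and the energy}

\begin{lemma}[Odd quasi-modes]\label{lem:odd}
Let $v\in\X$ be odd, with $\ps v{u_1}\to1$, and let $\lambda\to\mu$. If
\[
\big|\norm v^2-2\big|+\norm{(h_L-\lambda)v}_\Y\le\delta\to0,
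\]
then $\norm{u_L^--v}_\X\lesssim\delta$.
\end{lemma}

\begin{proof}
Write $v=tu_L^-+w$ with $w\perp u_L^-$. By parity, $w\perp\psi$ as well. Hence
\[
c\norm w_{H^1}^2\le\ps w{(h_L-\lambda)w}=\ps w{(h_L-\lambda)v}\lesssim\delta\norm w_{H^1}.
\]
It follows that $t^2=1+O(\delta)$, and $t=1+O(\delta)$ by our choice of sign. Testing $(h_L-\lambda)v$ against $u_L^-$ gives $|\mu_L^--\lambda|\lesssim\delta$. We conclude with \eqref{eq:reg}.
\end{proof}

For the energy, let $\mathcal F=\E_L-\mu\norm\cdot^2$ and define
\[
\mathcal J_L=(W*u^2-W)(Le_1),\qquad t_L=-\ps{u_1}{W_2u_2}.
\]
We expand $\Phi^2=u_1^2+u_2^2+2u_1u_2$ and use \eqref{eq:atom} in the cross terms. This gives the identity
\[
\mathcal F(\Phi)=2(I-\mu)+\mathcal J_L-2t_L+4D(u_1u_2,u_1u_2).
\]
On the other hand, $\mathcal F(\psi)=2(E_L-\mu)$, and the derivative of $\mathcal F$ at $\psi$ is $2(\mu_L-\mu)\psi$. By Taylor's formula,
\begin{equation}\label{eq:energy}
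E_L=I+\tfrac12\mathcal J_L-t_L+2D(u_1u_2,u_1u_2)+O\big(|\mu_L-\mu|^{\vphantom2}\norm{\psi-\Phi}+\norm{\psi-\Phi}_{H^1}^2\big).
\end{equation}

\subsection{The three-dimensional case}
Let $T=e^{-\kappa L}$ and $Y_k(x)=e^{-k|x|}/|x|$. Recall that
\[
Y_k*Y_k=\frac{2\pi}ke^{-k|x|},\qquad Y_k*Y_{k'}=\frac{4\pi(Y_k-Y_{k'})}{k'^2-k^2}\quad(k\ne k').
\]
We have $u\lesssim e^{-\kappa|x|}/(1+|x|)$, so Newton's theorem gives $|W|\lesssim Y_{2\kappa}$. The function $g(t)=tu(t)$ then solves $g''-\kappa^2g=O(e^{-3\kappa t})$ for $t\ge1$. Hence
\[
u=AY_\kappa+O(Y_{3\kappa}),\qquad u^2\lesssim Y_{2\kappa},\qquad|Wu|\lesssim Y_{3\kappa}.
\]
Equation \eqref{eq:atom} also reads $-(Wu)*Y_\kappa=4\pi u$. Since $t_L=-((Wu)*u)(Le_1)$, these bounds imply
\begin{equation}\label{eq:int3}
\begin{gathered}
S:=\ps{u_1}{u_2}=\frac{2\pi A^2}\kappa T\big(1+O(1/L)\big),\qquad\mathcal J_L=O(T^2),\\
t_L=4\pi Au(Le_1)+O(T^3)=4\pi A^2\frac TL+O(T^3).
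\end{gathered}
\end{equation}
From $r_1+r_2\ge L$ and $(1+r_1)(1+r_2)\ge L$, we get $\norm{u_1u_2}_{L^\infty}+\norm{W_2u_1}\lesssim T/L$. Therefore
\[
\norm{\K(u_1u_2)}_{L^\infty}\lesssim\norm{u_1u_2}_{L^1}^{2/3}\norm{u_1u_2}_{L^\infty}^{1/3}\lesssim TL^{-1/3},
\]
and $\norm{F_0}\lesssim TL^{-1/3}$ by \eqref{eq:F0}.

We apply Proposition~\ref{prop:stab} with $\nu=-S/s$, $\xi_j=\nu\zeta_j$ and $\delta=T$. Then $\sum_j\Lin_j\xi_j=\nu\Phi$ and
\[
\norm{\Phi+\xi}^2=2+2S+2\nu s+O(T/L)=2+O(T/L).
\]
We obtain $\norm{\psi-\Phi}_{H^2}\lesssim T$ and $\mu_L^+=\mu-S/s+O(TL^{-1/3})$. This is \eqref{eq:mu3} for $\mu_L^+$. Now \eqref{eq:E3} follows from \eqref{eq:energy} and \eqref{eq:int3}.

We also have $\norm{\Theta_L}_{L^\infty}\lesssim T$, so that
\[
(h_L-\mu)u_1=(W_2+\Theta_L)u_1=O(T)\qquad\text{in }L^2.
\]
Lemma~\ref{lem:odd} with $v=u_1-u_2$ completes the upper bound in \eqref{eq:u3}. The lower bound holds because $\norm{u_L^\pm}^2=2$ while $\norm{u_1\pm u_2}^2=2\pm2S$.

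Finally, we test the last display against $u_L^\pm$. Since $\ps{u_L^\pm}{u_1}=1+O(T)$, we get
\[
\mu_L^\pm-\mu=\ps{u_1\pm u_2}{(W_2+\Theta_L)u_1}+O(T^2).
\]
We subtract these two relations and use $|\ps{u_2}{\Theta_Lu_1}|\lesssim TS$. This gives $\mu_L^--\mu_L^+=2t_L+O(T^2)$, which proves \eqref{eq:gap3} and then \eqref{eq:mu3} for $\mu_L^-$.

\subsection{Rates of convergence in dimension two}
Let $z=x-\bx_L$. For $|z|\le\epsilon L$, \eqref{eq:multi} gives
\[
W_2=\frac{m_1}{4L^3}-\frac{3m_1z_1}{4L^4}+O\Big(\frac{1+|z|^2}{L^5}\Big).
\]
We apply Proposition~\ref{prop:stab} with
\[
\nu=\frac{m_1}{4L^3},\qquad\xi_1=L^{-4}\eta(\cdot-\bx_L),\qquad\xi_2=\Rf\xi_1,\qquad\delta=L^{-4}.
\]
By the definition of $\eta$, the residual is $O(L^{-5})$. Since $\eta$ is odd in $x_1$, it is orthogonal to $u$, and the defect of mass is $O(L^{-8})$. This proves \eqref{eq:mu2}, the gap being exponentially small, and \eqref{eq:u2} for $u_L^+$.

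Let $\vartheta$ be a smooth odd function of $x_1$, equal to $1$ for $x_1\ge1$. By interior elliptic estimates, $\psi$ is $O(e^{-cL})$ in $H^1(\{|x_1|<1\})$. So Lemma~\ref{lem:odd} applies with $v=\vartheta\psi$ and $\lambda=\mu_L$, and gives $\norm{u_L^--\vartheta\psi}_\X\lesssim e^{-cL}$. For the same reason, $(1-\vartheta)(u_1+\xi_1)$ is $O(e^{-cL})$ in $H^2$. This proves \eqref{eq:u2} for $u_L^-$.

In \eqref{eq:energy}, the remainder is $O(L^{-7})$, and the terms containing $u_1u_2$ are exponentially small. To compute $\mathcal J_L$, we insert \eqref{eq:multi} and apply Taylor's formula to each power of $|x|$. Since $u^2$ is radial with mass $1$, and $\Delta|x|^{-3}=9|x|^{-5}$ in $\R^2$, we find
\[
\mathcal J_L=\frac{m_1}4\cdot\frac{m_1}4\cdot\frac9{L^5}+O(L^{-7}).
\]
This proves \eqref{eq:E2}.

\subsection{The spectral gap in dimension two}
Let $U$ be smooth, radial about $\by_2$, and equal to $\frac{m_1}4(1-|y-\by_2|^{-3})$ outside $B(\by_2,\epsilon)$. We now define $\sigma$ and $\phi_1$ by Lemma~\ref{lem:eik} with this $U$ and $\tau=L^{-2}$, and put $\phi_2=\Rf\phi_1$. By \eqref{eq:u2}, $\norm{\Theta_L}_{L^\infty}\lesssim L^{-4}$. Together with \eqref{eq:multi} and \eqref{eq:mu2}, this gives
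\[
h_L-\mu_L^\pm=h_1-\mu-L^{-3}U(x/L)+O(L^{-4})\qquad\text{outside }B(\bx_2,\epsilon L).
\]
Since $U(\by_1)=0$, Lemma~\ref{lem:eik} yields $|(h_L-\mu_L^\pm)\phi_1|\lesssim L^{-4}\bar u$ there, for $r\ge1$. The same bound holds in $B(\bx_2,\epsilon L)\cap\{r\ge1\}$, where $\phi_1\le e^{-cL}u_2$.

The functions $w^\pm=u_L^\pm-(\phi_1\pm\phi_2)$ therefore satisfy the assumptions of Lemma~\ref{lem:comp} with $\delta=CL^{-3}$. So $|w^\pm|\lesssim L^{-3}\bar u$, and by the equation $|\Delta w^\pm|\lesssim L^{-3}\bar u$ in the strip $\{|x_1|<1\}$. The function $\bar u$ varies by a bounded factor on unit balls. Interior gradient estimates thus give
\begin{equation}\label{eq:axis}
u_L^+=2\phi_1+O(L^{-3}\bar u),\qquad\partial_1u_L^-=2\partial_1\phi_1+O(L^{-3}\bar u)\qquad\text{on }\{x_1=0\}.
\end{equation}

Let $G=K_0(\kappa|\cdot|)/(2\pi)$ be the Green function of $-\Delta+\kappa^2$, and let $a=A\sqrt{8\pi\kappa}$. Then $u/G=a+O(1/|x|)$. The radial equations for $u$ and $G$ give
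\[
tG^2\Big(\frac uG\Big)'(t)=-\int_t^\infty\tau\,G\,W u\dd\tau.
\]
Since $tG(t)^2=(8\pi\kappa)^{-1}e^{-2\kappa t}(1+O(1/t))$, it follows from \eqref{eq:multi} that
\[
\Big(\frac uG\Big)'=-\frac{am_1}{8\kappa t^3}+O(t^{-4}),\qquad\frac uG=a\Big(1+\frac{m_1}{16\kappa t^2}+O(t^{-3})\Big).
\]
On $\{x_1=0\}$, we have $r_1^{-2}=4L^{-2}+O(x_2^2L^{-4})$. Since $\sigma(0,\cdot)$ is even, smooth near $0$ and Lipschitz, we also have $\sigma(x/L)=\sigma(0)+O(x_2^2L^{-2})$, where
\[
\sigma(0)=\frac{m_1}{8\kappa}\int_{1/2}^1(1-t^{-3})\dd t=-\frac{m_1}{8\kappa}.
\]
Set $G_1=G(\cdot-\bx_L)$ and $a_L=a\big(1+\frac{m_1}{8\kappa L^2}\big)$. The gradients of $u_1/G_1$ and of $L^{-2}\sigma(\cdot/L)$ are $O(L^{-3})$ on this line. Hence \eqref{eq:axis} becomes
\begin{equation}\label{eq:axis2}
|u_L^+-2a_LG_1|+|\partial_1u_L^--2a_L\partial_1G_1|\lesssim L^{-3}\Big(1+\frac{x_2^2}L\Big)\bar u\qquad\text{on }\{x_1=0\}.
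\end{equation}
There, $r_1\ge L/2+c\min(x_2^2/L,|x_2|)$, so that
\[
\int_{x_1=0}\Big(1+\frac{x_2^2}L\Big)^2\bar u^2\dd x_2\lesssim L^{-1/2}e^{-\kappa L}\lesssim G(Le_1).
\]

We now apply Green's formula on $\{x_1>0\}$, first to the pair $u_L^+,u_L^-$ and then to the pair $G_1,\Rf G_1$. This gives
\[
(\mu_L^--\mu_L^+)\int_{x_1>0}u_L^+u_L^-=\int_{x_1=0}u_L^+\,\partial_1u_L^-,\qquad G(Le_1)=2\int_{x_1=0}G_1\,\partial_1G_1.
\]
By \eqref{eq:u2}, $\int_{x_1>0}u_L^+u_L^-=1+O(L^{-4})$. Inserting \eqref{eq:axis2}, we conclude that
\[
\mu_L^--\mu_L^+=2a_L^2\,G(Le_1)\big(1+O(L^{-3})\big).
\]
This is \eqref{eq:gap2}, and the proof of Theorem~\ref{th:dia} is complete.\qed

\begin{thebibliography}{99}
\bibitem{BBL} R. Benguria, H. Brezis and E. H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, \emph{Comm. Math. Phys.} 79 (1981), 167--180.
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard and M. Klein, Metastability in reversible diffusion processes I, \emph{J. Eur. Math. Soc.} 6 (2004), 399--424.
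\bibitem{CL} I. Catto and P.-L. Lions, Binding of atoms and stability of molecules in Hartree and Thomas--Fermi type theories. Part 3: Binding of neutral subsystems, \emph{Comm. Partial Differential Equations} 18 (1993), 381--429.
\bibitem{Caz} J. Cazalis, The diatomic Hartree model at dissociation, arXiv:2109.14940.
\bibitem{Caz2} J. Cazalis, Dirac cones for a mean-field model of graphene, arXiv:2207.09893.
\bibitem{Dau91} F. Daumer, \'Equations de Hartree--Fock dans l'approximation des liaisons fortes, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1991), 1--5.
\bibitem{Dau96} F. Daumer, \'Equations de Schr\"odinger avec potentiels singuliers et \`a longue port\'ee dans l'approximation de liaison forte, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 64 (1996), 1--31.
\bibitem{GS} K. R. Gabriel and R. R. Sokal, A new statistical approach to geographic variation analysis, \emph{Syst. Zool.} 18 (1969), 259--278.
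\bibitem{GGHS} S. Graffi, V. Grecchi, E. M. Harrell and H. J. Silverstone, The $1/R$ expansion for $\mathrm H_2^+$: analyticity, summability, and asymptotics, \emph{Ann. Physics} 165 (1985), 441--483.
\bibitem{Har} E. M. Harrell, Double wells, \emph{Comm. Math. Phys.} 75 (1980), 239--261.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Multiple wells in the semi-classical limit I, \emph{Comm. Partial Differential Equations} 9 (1984), 337--408.
\bibitem{Her} C. Herring, Critique of the Heitler--London method of calculating spin couplings at large distances, \emph{Rev. Mod. Phys.} 34 (1962), 631--645.
\bibitem{Hol} T. Holstein, Mobilities of positive ions in their parent gases, \emph{J. Phys. Chem.} 56 (1952), 832--836.
\bibitem{Lieb} E. H. Lieb, Thomas--Fermi and related theories of atoms and molecules, \emph{Rev. Mod. Phys.} 53 (1981), 603--641.
\bibitem{OR} A. Olgiati and N. Rougerie, The Hartree functional in a double well, arXiv:2004.14729.
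\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, A K Peters, 1997.
\bibitem{PPLB} J. P. Perdew, R. G. Parr, M. Levy and J. L. Balduz, Density-functional theory for fractional particle number: derivative discontinuities of the energy, \emph{Phys. Rev. Lett.} 49 (1982), 1691--1694.
\bibitem{Sim} B. Simon, Semiclassical analysis of low lying eigenvalues II. Tunneling, \emph{Ann. of Math.} 120 (1984), 89--118.
\end{thebibliography}

\end{document}
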